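\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{remark}[subsubsection]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\def\git{/\!\!/}
\def\OO{\mathcal O}
\def\PP{\mathbb P}
\def\CC{\mathbb C}
\def\tM{\widetilde M}
\def\tB{\widetilde B}
\def\tF{\widetilde F}
\def\tS{\widetilde\Sigma}
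\def\lto{\longrightarrow}

\title[Non-locally-free locus and the Hilbert scheme of four points]{Non-locally-free locus of O'Grady's tenfold and the Hilbert scheme of four points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the strict transform of the non-locally-free locus in O'Grady's ten dimensional symplectic manifold is an explicit $\PP^1$-bundle over the Hilbert scheme of four points of the K3 surface. This yields all the fibers of the manifold over the Donaldson--Uhlenbeck compactification, and the structure of every extremal contraction of a $(-2)$-class in its deformation type. For sheaves of rank two with arbitrary $c_2$, we determine the irreducible components of all the fibers of the Gieseker moduli space over that compactification.
\end{abstract}

\section*{Introduction}

O'Grady \cite{OG} obtained his ten dimensional irreducible symplectic manifold $\tM$ by resolving the moduli space $M$ of semistable sheaves of rank $2$ with $c_1=0$ and $c_2=4$ on a K3 surface $S$. Two divisors account for the difference between $H^2(\tM)$ and $H^2(S)$, see \cite{OG,R,P}. One is the exceptional divisor $\tS$, which is well understood thanks to Lehn and Sorger \cite{LS}. The other is the strict transform $\tB$ of the locus $B\subset M$ of non-locally-free sheaves, and it is the subject of this article.

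The morphism
\[
\varphi:M\to M^{DU}
\]
to the Donaldson--Uhlenbeck compactification contracts $B$ onto $\Sym^4(S)$. O'Grady showed that the general fiber is $\PP^1$. Nagai \cite{N1} determined all the fibers $B_\gamma$, one partition of $4$ at a time, by computing rings of invariants, partly with a computer. He pointed out that this method does not describe $B$ globally, and he left open the description of the strict transforms $\tB_\gamma\subset\tM$ (\cite{N1}, Remark 1.1.1). In \cite{N2} he proved that the analogous divisor in O'Grady's six dimensional example is a $\PP^1$-bundle that can be contracted without flops, and he reported that the ten dimensional case remained unfinished.

Since then, Mongardi and Onorati \cite{MO} have found the wall divisors of this deformation type. Sacc\`a \cite{Sa} has studied another divisor of square $-2$, the theta divisor of an intermediate Jacobian fibration. On a suitable model it contracts onto a variety birational to an eightfold of $K3^{[4]}$ type. The report \cite{JS} states the expectation that deformations of this contraction are smooth $\PP^1$-bundles over manifolds of $K3^{[4]}$ type.

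Our main theorem (Theorem \ref{main}) says that $\tB$ is smooth and is the projectivization of a rank two summand of Haiman's Procesi bundle on $S^{[4]}$. This describes $B$ globally, gives all the $\tB_\gamma$ (Theorem \ref{fibers}), and completes the program of \cite{N2} in dimension ten. It also implies the expectation of \cite{JS} (Theorem \ref{deform}). We then drop the condition $c_2=4$ and find the irreducible components of every fiber of $\varphi$ (Theorem \ref{alln}). The GIT quotient studied in \cite{N1} turns out to be only one component of the fiber in general. For a reduced cycle, the answer has the same form as the description of the core of a hyperpolygon space by Konno \cite{Ko} and Harada--Proudfoot \cite{HP}.

Outside a subset of codimension three, $B$ parametrizes length four subschemes of $S$ with a map to $\PP^1$, up to automorphisms of $\PP^1$ (\S2). The cross-ratio of such a map is naturally a point in the projective line attached to the cubic resolvent of a quartic algebra, a classical construction developed by Bhargava \cite{Bh} and Wood \cite{W}. This identifies $\tB$ with a $\PP^1$-bundle in codimension one, and a comparison of polarizations extends the identification everywhere (\S3). In this way we never need the scheme structure of $B_\gamma\cap\Sigma$, which was the obstacle in \cite{N1,N2}. The fibers are computed in \S4 and \S5, and deformations are treated in \S6. No computer calculation is used.

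\section{The non-locally-free locus and its strict transform}

Let $S$ be a complex projective K3 surface and $n\geqslant3$. We fix an ample divisor $H$ such that no non-zero $u\in\Pic(S)$ satisfies $u\cdot H=0$ and $u^2\geqslant-n$. This is automatic when the Picard number is one. Let $M_n$ be the moduli space of $H$-semistable sheaves of rank $2$ with $c_1=0$ and $c_2=n$. We represent its points by polystable sheaves.

Let $E$ be a $\mu$-semistable sheaf with these invariants. A saturated rank one subsheaf of slope zero has $-c_1^2\leqslant n$, hence $c_1=0$. So $E$ is either $\mu$-stable or an extension
\begin{equation}\label{ext}
0\lto I_Z\lto E\lto I_W\lto0,\qquad |Z|+|W|=n,
\end{equation}
where $|Z|$ is the length of the finite subscheme $Z$. We write $\gamma(Z)$ for its cycle. For an effective $0$-cycle $\alpha$, let $\Hilb_\alpha$ be the reduced fiber of the Hilbert--Chow morphism over $\alpha$. It is irreducible, its general point is curvilinear, and its dimension is the degree of $\alpha$ minus the number of points in the support \cite{Br}.

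Let $\varphi:M_n\to M_n^{DU}$ be the morphism onto the Donaldson--Uhlenbeck compactification. Two sheaves have the same image if and only if they give the same bundle $G=(\gr^\mu E)^{**}$ and the same cycle of $G/\gr^\mu E$ (\cite{HL}, Theorem 8.2.11). If $G$ is $\mu$-stable, the fiber is a bijective image of a product of punctual Quot schemes, and these are irreducible \cite{EL,Ba}. In the remaining case $G=\OO_S^{\oplus2}$, and the cycle is $\gamma=\gamma(Z)+\gamma(W)\in\Sym^n(S)$. We denote this fiber by $F_\gamma$, and by $B_\gamma\subset F_\gamma$ the closed subset where $E^{**}\cong\OO_S^{\oplus2}$. Both carry the reduced structure.

Suppose now that $n=4$, and write $M=M_4$. Then $F_\gamma=B_\gamma$, and the union of the $B_\gamma$ is the non-locally-free locus $B$ (\cite{OG}, Proposition 3.1.1). The strictly semistable locus
\[
\Sigma=\{[I_Z\oplus I_W]\mid Z,W\in S^{[2]}\}\subset B
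\]
is the union of $\Sigma^0$, where $Z\neq W$, and $\Sigma^1$, where $Z=W$. Let $\Gamma\subset\Sigma$ be the closed subset where $Z\cap W\neq\emptyset$. It is irreducible of dimension $6$, and it contains $\Sigma^1$. We give $B$ and $\Sigma$ the reduced structure.

We use the following results of \cite{LS}. The variety $M$ is normal, and O'Grady's resolution $\pi:\tM\to M$ is the blow-up of $\Sigma$. Along $\Sigma^0$, the space $M$ is locally the product of $\CC^8$ and an $A_1$ surface singularity, so the fibers of $\pi$ are $\PP^1$. Along $\Sigma^1$, the morphism $\pi$ is locally the product of $\CC^4$ and the resolution of $\{A\in\mathfrak{sp}_4\mid A^2=0\}$ by the cotangent bundle of the Lagrangian Grassmannian. The fibers over $\Sigma^1$ are thus smooth quadric threefolds. In the second model a cotangent vector is a binary quadratic form, and the exceptional divisor $\tS$ is given by its discriminant.

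Let $\rho:S^{[4]}\to\Sym^4(S)$ be the Hilbert--Chow morphism. Let $\mathcal A=\OO_S^{[4]}$ be the tautological sheaf of algebras, and write $\det\mathcal A=\OO(-\delta)$. Then $-\delta$ is $\rho$-ample, and $2\delta$ is the class of the prime divisor $\Delta$ of non-reduced subschemes. The isospectral Hilbert scheme is
\[
X=\bigl(S^{[4]}\times_{\Sym^4(S)}S^4\bigr)_{red}.
\]
By Haiman's theorem \cite{Ha}, which is \'etale local on the surface, $X$ is irreducible and normal, and it is finite and flat of degree $24$ over $S^{[4]}$. The direct image $\mathcal P$ of $\OO_X$ is the Procesi bundle.

\begin{definition}
The \emph{cubic resolvent} $\mathcal C\subset\mathcal P$ is the subalgebra of invariants under the stabilizer in $\mathfrak S_4$ of the partition $12|34$. It is locally free of rank $3$. We put
\[
\mathcal E=\mathcal C/\OO\cong\Hom_{\mathfrak S_4}(U,\mathcal P),
\]
where $U$ is the irreducible representation of dimension $2$. Let $\tau:P=\PP(\mathcal E)\to S^{[4]}$ be the bundle of rank one quotients, and $\xi$ the class of $\OO_P(1)$. Let $\mathcal K\subset\tau^*\mathcal E$ be the tautological subbundle. The \emph{index form} $c\mapsto1\wedge c\wedge c^2$ is a cubic map $\mathcal E\to\det\mathcal C$. We denote by $D\subset P$ the zero divisor of its restriction to $\mathcal K$.
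\end{definition}

\begin{theorem}\label{main}
Let $n=4$, and let $\tB\subset\tM$ be the strict transform of $B$.
\begin{enumerate}[\rm(i)]
\item There is an isomorphism $\tB\cong P$ over $\Sym^4(S)$. It carries $\tS|_{\tB}$ to $D$, which is a prime divisor of class $3\xi+2\delta$.
\item $B$ is normal with rational singularities, $\tB\to B$ is a small resolution, and
\[
B\cong\Proj_{\Sym^4(S)}\Bigl(\bigoplus_{k\geqslant0}\rho_*\Sym^k\mathcal E\Bigr).
\]
\item There is a birational contraction $\psi:\tM\to M'$ over $M^{DU}$ that is an isomorphism outside $\tB$ and restricts to $\tau:\tB\to S^{[4]}$. The projective variety $M'$ has transversal $A_1$ singularities along $S^{[4]}$, and $\psi$ is the blow-up of $S^{[4]}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{fibers}
Let $n=4$. The strict transform of $B_\gamma$ is $\tB_\gamma=\PP(\mathcal E|_{\Hilb_\gamma})$. The irreducible components of the fiber $\tF_\gamma=\pi^{-1}(B_\gamma)$ of $\tM\to M^{DU}$ are as follows.
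\begin{enumerate}[\rm(i)]
\item If $\gamma$ is of type $[1^4]$, they are $\tB_\gamma\cong\PP^1$ and three disjoint copies of $\PP^1$ meeting it.
\item If $\gamma$ is of type $[1^2,2]$, they are $\tB_\gamma\cong\mathbb F_1$ and a second copy of $\mathbb F_1$. They meet along a section, which has square $1$ on the first and $-1$ on the second.
\item If $\gamma$ is of type $[2^2]$, they are $\tB_\gamma\cong\PP_{\PP^1\times\PP^1}(\OO\oplus\OO(1,1))$, a second copy of this threefold, and a smooth quadric threefold. The last two meet $\tB_\gamma$ along disjoint sections.
\item If $\gamma=p'+3p$ is of type $[1,3]$, then $\tF_\gamma=\tB_\gamma$. It is the projectivization of $\OO_S^{[3]}/\OO$ over $\Hilb_{3p}$.
\item If $\gamma$ is of type $[4]$, they are $\tB_\gamma$, which is a non-normal fourfold, and a bundle of smooth quadric threefolds over $B_\gamma\cap\Sigma^1\cong\PP^1$.
\end{enumerate}
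\end{theorem}

The five varieties listed in Theorem 1.1 of \cite{N1} are the images of the $\tB_\gamma$ under $\pi$. Case (i) goes back to \cite{OG}.

We return to arbitrary $n$. Let $\gamma=\sum_{i=1}^sm_ip_i\in\Sym^n(S)$, with distinct points $p_i$. For a subcycle $\beta=\sum b_ip_i$, $0\leqslant b_i\leqslant m_i$, we put
\[
|\beta|=\sum b_i,\qquad d(\beta)=\#\{i\mid0<b_i<m_i\}.
\]
If $|\beta|<n/2$, let $C_\beta\subset F_\gamma\setminus B_\gamma$ be the set of the extensions \eqref{ext} with $\gamma(W)=\beta$. We call $\beta$ \emph{admissible} if
\[
d(\beta)+2\leqslant|\beta|<n/2\quad\text{and there is no $i$ with }b_i=1<m_i.
\]

\begin{theorem}\label{alln}
Let $n\geqslant3$ and $\gamma\in\Sym^n(S)$.
\begin{enumerate}[\rm(i)]
\item The irreducible components of $F_\gamma$ are $B_\gamma$ and the closures $\overline C_\beta$ for admissible $\beta$. They are pairwise distinct.
\item $B_\gamma$ is birational to $\Hilb_\gamma\times\PP^{n-3}$ and has dimension $2n-3-s$. For admissible $\beta$, the component $\overline C_\beta$ is birational to $\Hilb_{\gamma-\beta}\times\Hilb_\beta\times\PP^{n-3}$ and has dimension $2n-3-s-d(\beta)$.
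\item $F_\gamma=B_\gamma$ if and only if $n\leqslant4$ or $\gamma$ is of type $[5]$, $[1,4]$, $[6]$, $[1,5]$ or $[3^2]$. All the $F_\gamma$ are equidimensional if and only if $n\leqslant6$.
\end{enumerate}
\end{theorem}

\begin{remark}
Remark 2.2.3 of \cite{N1} suggests that the GIT description of the fiber extends to every even $c_2$. By (iii), this has to be read as a statement on the component $B_\gamma$ alone. For $n>4$ our result is less precise than for $n=4$: we describe the components up to birational equivalence, and we do not give their equations.
\end{remark}

Finally, Theorem \ref{main} extends to the whole deformation type. We write $q$ for the Beauville--Bogomolov form.

\begin{theorem}\label{deform}
\begin{enumerate}[\rm(i)]
\item Let $N$ be a projective manifold of OG10 type, and $g:N\to N'$ a birational contraction onto a normal projective variety. Assume that the contracted curves span one ray, which is $q$-dual to an integral class $\kappa$ with $q(\kappa)=-2$. Then the exceptional locus of $g$ is a smooth divisor and a $\PP^1$-bundle over its image $Y$. The manifold $Y$ is of $K3^{[4]}$ type, and $N'$ has transversal $A_1$ singularities along it.
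\item Every projective manifold $Y$ of $K3^{[4]}$ type arises in this way.
\end{enumerate}
\end{theorem}

The $\PP^1$-bundles in this last theorem are locally trivial in the analytic topology.

\section{GIT description of $B$}

\subsection{}\label{duality}
Let $E$ be $\mu$-semistable of rank $2$ with $c_1=0$. A rank one subsheaf of $E^*$ has slope at most zero, so it has at most one section. It follows that
\[
h^2(E)=\dim\Hom(E,\OO_S)\leqslant2,
\]
with equality if and only if $E^{**}\cong\OO_S^{\oplus2}$. Let $\mathcal F$ be a flat family of such sheaves over a reduced base on which $h^2$ is constant. Then $\mathcal G=R^2\pr_*\mathcal F$ is locally free. Relative Serre duality gives a homomorphism
\begin{equation}\label{ev}
\mathcal F\lto\pr^*\mathcal G,
\end{equation}
which restricts on each fiber to the evaluation map $E\to\Hom(E,\OO_S)^*\otimes\OO_S$.

\subsection{}\label{cyclic}
Let $V=\CC^2$, and let $\Quot$ be the reduced Quot scheme of length $n$ quotients $V\otimes\OO_S\to Q$. The saturated rank one subsheaves of slope zero of the kernel $E$ are its intersections with the subsheaves $v\otimes\OO_S$. Hence $E$ is semistable (resp.\ stable) if and only if every non-zero $v\in V$ generates a submodule of $Q$ of length $\geqslant n/2$ (resp.\ $>n/2$).

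Let $\Quot^{cyc}$ be the open subset where $Q$ is cyclic, that is, where $Q$ is an invertible sheaf on a subscheme $T\in S^{[n]}$. It parametrizes the pairs $(T,f)$, where $f:T\to\PP(V)=\PP^1$ is a morphism. As a Weil restriction of $\PP^1$, it is smooth over $S^{[n]}$, with irreducible fibers of dimension $n$. If $v$ vanishes at $z\in\PP^1$, the submodule generated by $v$ has colength $|f^{-1}(z)|$. So $(T,f)$ is semistable (resp.\ stable) if and only if all the fibers of $f$ have length $\leqslant n/2$ (resp.\ $<n/2$).

\medskip
From here to the end of \S4 we take $n=4$. A pair $(T,f)$ is then stable exactly if $f$ is a closed embedding. The determinant $\mathcal L=\det\pr_*\mathcal Q$ of the universal quotient is ample over $\Sym^4(S)$. The above notion of semistability agrees with GIT semistability for $SL(V)$ and $\mathcal L$ (\cite{N1}, Proposition 2.3). The first part of the next proposition is stated in \cite{N1}, \S1, following \cite{OG}, \S3.4. We include a proof, since we need an isomorphism and not only a bijection.

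\begin{proposition}\label{open}
Put $B^\circ=B\setminus\Gamma$.
\begin{enumerate}[\rm(i)]
\item $B\cong\Quot^{ss}\git SL(V)$. In particular, a power $\mathcal L^m$ descends to a line bundle $L$ on $B$ that is ample over $\Sym^4(S)$.
\item The preimage $\Quot^\circ$ of $B^\circ$ consists of pairs $(T,f)$ with $T$ curvilinear.
\item $B^\circ$ is smooth, irreducible of dimension $9$, and dense in $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The universal kernel gives a morphism $\Quot^{ss}\git SL(V)\to B$. Write $M$ as a good quotient of the usual parameter scheme $R$ of semistable sheaves. Let $R'\subset R$ be the reduced closed subscheme where $h^2=2$. Then $B$ is the good quotient of $R'$. On $R'$, the map \eqref{ev} is fiberwise the inclusion $E\subset E^{**}$, so its cokernel is flat. Local trivializations of $\mathcal G$ therefore define morphisms to $\Quot^{ss}$. They glue to an invariant morphism $R'\to\Quot^{ss}\git SL(V)$, which descends to $B$. The two morphisms are mutually inverse on closed points, and both schemes are reduced.

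(ii) If $E$ is strictly semistable and $[E]\notin\Gamma$, then $Q$ is an extension of $\OO_W$ by $\OO_Z$, with $Z$ and $W$ disjoint of length two. So $Q\cong\OO_{Z\sqcup W}$.

Let $E$ be stable. It suffices to show that $Q$ is cyclic, for then $T$ embeds in $\PP^1$. Suppose not. Then $V\to Q/\mathfrak mQ$ is bijective for the ideal $\mathfrak m$ of some point $p$. The module $Q_1=\mathfrak mQ$ has length two, and stability gives
\[
\mathfrak mv=Q_1\quad\text{for all }0\neq v\in V.
\]
We contradict this in each of three cases.

Suppose that the support of $Q$ contains a point $p'\neq p$. Then $Q\otimes\CC(p')$ is generated by every non-zero $v$. So it is a line, and some non-zero $v$ maps to zero in it, which is absurd.

Suppose that $\mathfrak mQ_1=0$. Then the maps $\mathfrak m/\mathfrak m^2\to Q_1$ given by the vectors $v$ form a pencil of $2\times2$ matrices, and one of them is singular.

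In the remaining case $Q_1\cong\OO_{S,p}/(x^2,y)$ for suitable local coordinates. From $x(yv)=y(xv)=0$ we get $yv\in\mathfrak mQ_1$ for all $v$. As $Q_1/\mathfrak mQ_1$ is a line, some $v\neq0$ also has $xv\in\mathfrak mQ_1$. Then $\mathfrak mv\neq Q_1$.

(iii) By (ii), $\Quot^\circ$ is smooth and irreducible of dimension $12$. The group $PGL(V)$ acts freely on the stable points. The closed orbit over $[I_Z\oplus I_W]\notin\Gamma$ contains the map $f$ that sends $Z$ to $0$ and $W$ to $\infty$. Its stabilizer in $PGL(V)$ is $\CC^*$. The weights on the tangent space are $0$, eight times, from $S^{[4]}$, and $1,1,-1,-1$ from $H^0(f^*T_{\PP^1})$. The tangent space of the orbit has weights $1,-1$. By Luna's slice theorem, $B$ is \'etale locally isomorphic to $\CC^8\times(\CC^2\git\CC^*)\cong\CC^9$. Finally, $\Gamma$ lies in the closure of $\Sigma\setminus\Gamma\subset B^\circ$.
\end{proof}

\section{The cubic resolvent and the divisor $\tB$}

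In this section we prove Theorem \ref{main}. The four projections $X\to S$ factor through the universal subscheme, because $X$ is reduced. So a local section $a$ of $\mathcal A$ gives four functions $a_1,\dots,a_4$ on $X$, which are permuted by $\mathfrak S_4$. We put
\[
\theta(a)=a_1a_2+a_3a_4\in\mathcal C.
\]

\begin{lemma}\label{resolvent}
\begin{enumerate}[\rm(i)]
\item If $t$ generates the algebra $\mathcal A$ on an open set, then $1,\theta(t),\theta(t)^2$ is a basis of $\mathcal C$ there.
\item $\det\mathcal E\cong\OO(-\delta)$, and $K_P=-2\xi-\delta$.
\item $D$ is a prime divisor of class $3\xi+2\delta$.
\item $a\xi-b\delta$ is ample over $\Sym^4(S)$ for all $a,b>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differences of the three conjugates of $\theta=\theta(t)$ are, up to sign,
\[
(t_1-t_2)(t_3-t_4),\quad(t_1-t_3)(t_2-t_4),\quad(t_1-t_4)(t_2-t_3).
\]
Hence $1,\theta,\theta^2$ has the same discriminant as $1,t,t^2,t^3$, and the divisor of the latter is the reduced divisor $\Delta$. On the other hand, this discriminant is the discriminant of $\mathcal C$ times the square of $1\wedge\theta\wedge\theta^2$. So $1\wedge\theta\wedge\theta^2$ vanishes nowhere, which proves (i).

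A generator $t$ exists near every curvilinear subscheme, hence outside a subset of codimension at least two. Thus the discriminant divisor of $\mathcal C$ is $\Delta$, and $(\det\mathcal C)^{\otimes2}\cong\OO(-2\delta)$. Since $\Pic(S^{[4]})$ is torsion free, (ii) follows.

The class of $\mathcal K$ is $-\delta-\xi$, so the class of $D$ is $-\delta+3(\delta+\xi)$. By (i), $D$ contains no fiber over a curvilinear subscheme, so every component of $D$ dominates $S^{[4]}$. Over a reduced subscheme, the algebra $\mathcal C$ is $\CC^3$ and the index form is the product of the differences of the coordinates. Over $S^{[4]}\setminus\Delta$, the divisor $D$ is therefore the \'etale triple cover $\Spec\mathcal C$. This is irreducible, being a quotient of an open subset of $X$. We get (iii).

As $X$ is closed in $S^{[4]}\times_{\Sym^4(S)}S^4$, the bundle $\mathcal P$ is a quotient of $\rho^*\mathcal H$ for a coherent sheaf $\mathcal H$. So is its summand $\mathcal E$. Hence $P$ is closed in $S^{[4]}\times_{\Sym^4(S)}\PP(\mathcal H)$, and (iv) follows.
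\end{proof}

\begin{proposition}\label{crossratio}
There is an open embedding $j:B^\circ\to P$ over $\Sym^4(S)$ whose image has complement of codimension at least two. It satisfies $j^*\OO_P(m)\cong L|_{B^\circ}$ and $j^*D=\Sigma\cap B^\circ$.
\end{proposition}

\begin{proof}
We first construct $j$. On $\Quot^\circ$, the sheaf $\pr_*\mathcal Q$ is an invertible module over the pull-back of $\mathcal A$. Choose a local generator $g$, and let $ag$, $bg$ be the images of a basis of $V$. On the pull-back of $X$ we put
\[
[kl]=a_kb_l-a_lb_k,\qquad c=[13][24]+[14][23].
\]
The function $c$ is invariant under the stabilizer of $12|34$, so it is a section of the pull-back of $\mathcal C$. For $b=1$ we have
\begin{equation}\label{ctheta}
c=3\theta(a)-\sum_{k<l}a_ka_l.
\end{equation}
By homogenization, the differences of the three conjugates of $c$ are
\[
\pm3[12][34],\quad\pm3[13][24],\quad\pm3[14][23].
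\]
If the class of $c$ in $\mathcal E$ vanished at $(T,f)$, these three products would vanish at every point of $X$ over $T$. Then three of the four points of the cycle $f_*\gamma(T)$ would coincide, contrary to semistability.

Replacing $g$ by $ug$ divides $c$ by the norm $u_1u_2u_3u_4$. So $c$ defines a nowhere vanishing, $SL(V)$-invariant section of $\mathcal E\otimes\Nm(\mathcal Q)$. This gives an invariant morphism $\Quot^\circ\to P$, under which $\mathcal K$ pulls back to $\Nm(\mathcal Q)^{-1}$. By Lemma \ref{resolvent} (ii), $\OO_P(1)$ pulls back equivariantly to
\[
\det\mathcal A\otimes\Nm(\mathcal Q)=\mathcal L.
\]
Passing to the quotient, we obtain $j:B^\circ\to P$ with $j^*\OO_P(m)\cong L|_{B^\circ}$.

Over a reduced subscheme $T$, the map $j$ is the cross-ratio
\[
(\PP^1)^4\git SL(V)\overset{\sim}{\lto}\PP^1,
\]
and it sends the three strictly semistable points to the three points of $D$. In particular $j$ is birational, and its image contains $P\setminus\tau^{-1}(\Delta)$.

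\begin{claim}
$j$ is quasi-finite.
\end{claim}

Let $T$ be curvilinear. The fiber of $\tau\circ j$ over $T$ consists of finitely many points of $\Sigma$ and of the irreducible curve of embeddings $T\to\PP^1$ modulo $PGL(V)$. We must show that $j$ is not constant on this curve. Choose an embedding $t:T\to\mathbb A^1$ with trace zero. Let $\sigma_k\in\CC$ be the elementary symmetric functions of $t_1,\dots,t_4$ in the fiber $\mathcal P_T$, and put $\theta=\theta(t)$. As $\sigma_1=0$, we have $(t_1+t_2)^2=(t_3+t_4)^2=\theta-\sigma_2$. Hence
\[
t_1t_2(t_1^2+t_2^2)+t_3t_4(t_3^2+t_4^2)=(\theta-\sigma_2)\theta-2(\theta^2-2\sigma_4),
\]
and therefore
\[
\theta(t+\varepsilon t^3)\equiv\theta-\varepsilon(\theta^2+\sigma_2\theta-4\sigma_4)\pmod{\varepsilon^2}.
\]
By Lemma \ref{resolvent} (i), $\theta$ and $\theta^2$ form a basis of $\mathcal E_T$. In view of \eqref{ctheta}, the point $j(T,t+\varepsilon t^3)$ moves with $\varepsilon$. This proves the claim.

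By Zariski's main theorem, $j$ is an open embedding. The complement of its image is contained in the prime divisor $\tau^{-1}(\Delta)$, and the image meets this divisor. So the complement has codimension at least two. Finally, $j^*D$ is a prime divisor that contains the general point of $\Sigma$, so it equals $\Sigma\cap B^\circ$.
\end{proof}

\subsection{}
We prove Theorem \ref{main} (i). Since $\Sigma$ is a closed subscheme of $B$, the strict transform $\tB$ is the blow-up of $B$ along $\Sigma$. On the smooth variety $B^\circ$, the subscheme $\Sigma$ is a Cartier divisor. So $\tB\to B$ is an isomorphism over $B^\circ$, and it identifies $\tS|_{\tB}$ with $\Sigma$ there.

The fibers of $\pi$ over $\Gamma\cap\Sigma^0$ have dimension $1$, and those over the fourfold $\Sigma^1$ have dimension $3$. Hence $\dim\pi^{-1}(\Gamma)=7$, and $B^\circ$ has complement of codimension at least two in $\tB$. In particular $\tB$ is regular in codimension one. Being a hypersurface in the smooth variety $\tM$, it is normal.

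The divisor $-\tS$ is $\pi$-ample, so $k\pi^*L-\tS|_{\tB}$ is ample over $\Sym^4(S)$ for $k\gg0$. By Proposition \ref{crossratio}, it agrees on $B^\circ$ with
\[
km\xi-D\sim(km-3)\xi-2\delta.
\]
This class is ample on $P$ over $\Sym^4(S)$ by Lemma \ref{resolvent} (iv). Both $\tB$ and $P$ are normal, and both contain $B^\circ$ with complement of codimension at least two. So they are the relative $\Proj$ of the same sheaf of graded algebras on $\Sym^4(S)$, and $j$ extends to an isomorphism $\tB\cong P$.

From now on we identify $\tB$ with $P$. Using adjunction for the last formula, we have
\begin{equation}\label{classes}
\pi^*L=m\xi,\qquad\tS|_P=D\sim3\xi+2\delta,\qquad\tB|_P\sim-2\xi-\delta.
\end{equation}

\subsection{}\label{rational}
We prove Theorem \ref{main} (ii). Let $r$ be the class of a fiber of $\pi$ over $\Sigma^0$. Then $\tS\cdot r=-2$. Also $\tB\cdot r=1$, because $\tB\cap\tS$ maps isomorphically to $\Sigma$ over $\Sigma\setminus\Gamma$. The fibers over $\Sigma^0$ specialize to curves in each of the quadric threefolds, and these have Picard number one. So every curve contracted by $\pi$ is numerically a positive multiple of $r$. It follows that
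\[
\lambda=-(2\tB+\tS)
\]
is numerically trivial over $M$.

Locally, $\tS$ is smooth or of the form $xy=z^2$, so the pair $(\tM,\frac12\tS)$ is klt. Over $M$ we have $-\tB\equiv K_{\tM}+\frac12\tS$. The relative Kawamata--Viehweg theorem gives
\[
R^i\pi_*\OO(-\tB)=R^i\pi_*\OO_{\tM}=0\qquad(i>0).
\]
Hence $\OO_M\to\pi_*\OO_{\tB}$ is surjective and $R^i\pi_*\OO_{\tB}=0$ for $i>0$. So $B$ is normal with rational singularities. We saw above that $\tB\to B$ is small. The formula for $B$ follows from $\pi_*\OO_P=\OO_B$ and $\pi^*L=m\xi$.

\subsection{}
We prove Theorem \ref{main} (iii). By the relative base point free theorem (\cite{KM}, Theorem 3.24), a multiple of $\lambda$ is pulled back from $M$. By \eqref{classes} we have $\lambda|_P=\xi$. So $\lambda$ is positive on every curve that is contracted in $M^{DU}$ but not in $M$. Put $\Lambda=2\lambda+\tB$. Then
\[
\Lambda|_P=-\delta,\qquad\Lambda\cdot r=1.
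\]
Let $C\subset\tM$ be an irreducible curve that is contracted in $M^{DU}$.
\begin{itemize}
\item If $C\subset P$, then $\Lambda\cdot C\geqslant0$, with equality exactly if $C$ is a fiber of $\tau$.
\item If $C$ is contracted by $\pi$, then $\Lambda\cdot C>0$.
\item In the remaining case, $\Lambda\cdot C\geqslant2\lambda\cdot C>0$.
\end{itemize}
By the base point free theorem again, $\Lambda$ defines a birational contraction $\psi:\tM\to M'$ over $M^{DU}$. It contracts exactly the fibers of $\tau$.

The divisor $-\tB$ is $\psi$-ample, so $R^1\psi_*\OO(-k\tB)=0$ for $k\geqslant0$. Put $I_k=\psi_*\OO(-k\tB)$. Then
\[
I_k/I_{k+1}\cong\psi_*\OO_P(-kK_P).
\]
The case $k=0$ shows that $S^{[4]}\to M'$ is a closed embedding with ideal $I_1$. The sum over all $k$ is the algebra
\[
\bigoplus_{k\geqslant0}\Sym^{2k}\mathcal E\otimes\OO(k\delta),
\]
which is generated in degree one. Thus $I_k=I_1^k+I_l$ for all $l\geqslant k$. Since $\bigoplus I_k$ is finitely generated, $I_l\subset I_1^k$ for $l\gg0$, and so $I_k=I_1^k$.

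Therefore $\psi$ is the blow-up of $S^{[4]}$, and the normal cone of $S^{[4]}$ in $M'$ is a bundle of cones over smooth conics. In particular, $M'$ is locally a hypersurface whose equation has a non-degenerate Hessian in the three normal directions. By the Morse lemma with parameters, it is locally $\CC^8\times\{xy=z^2\}$. This completes the proof of Theorem \ref{main}.

\section{Calculation of the fibers of the resolution}

We now prove Theorem \ref{fibers}. The fiber $\PP(\mathcal E|_{\Hilb_\gamma})$ of $P\to\Sym^4(S)$ is irreducible and contains stable points. So it is the strict transform $\tB_\gamma$, and
\[
\tF_\gamma=\tB_\gamma\cup\pi^{-1}(B_\gamma\cap\Sigma).
\]
Near $\gamma=\sum m_ip_i$, the scheme $X$ is a disjoint union of copies of the product of the isospectral Hilbert schemes of $m_i$ points. Writing $\mathcal P_m$ for the Procesi bundle on $S^{[m]}$, we get
\begin{equation}\label{factor}
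\mathcal E\cong\Hom_{\prod\mathfrak S_{m_i}}\bigl(U,\boxtimes_i\mathcal P_{m_i}\bigr)\quad\text{near }\Hilb_\gamma.
\end{equation}

\subsection{}
If $\gamma$ is of type $[1^4]$, then $\tB_\gamma=B_\gamma\cong\PP^1$, and $B_\gamma\cap\Sigma$ consists of three points of $\Sigma\setminus\Gamma$. This gives (i).

\subsection{}
Let $\gamma$ be of type $[1^2,2]$ or $[2^2]$. Then $\Hilb_\gamma$ is $\PP^1$ or $\PP^1\times\PP^1$, and $\mathcal N=\OO(-\delta)|_{\Hilb_\gamma}$ is $\OO(1)$ or $\OO(1,1)$. In both cases $U$ restricts to the sum of the trivial and the sign character. So \eqref{factor} gives
\[
\mathcal E|_{\Hilb_\gamma}\cong\OO\oplus\mathcal N.
\]
The set $B_\gamma\cap\Sigma$ is the disjoint union of one point $x\in\Gamma$ and of a variety $\Sigma_\gamma\subset B^\circ$, which is a section of $\tB_\gamma\to\Hilb_\gamma$. The point $x$ lies in $\Sigma^0$ for the type $[1^2,2]$, and in $\Sigma^1$ for the type $[2^2]$.

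The curves of $\tB_\gamma$ on which $\xi$ has degree zero are those in the section $s_0$ given by the quotient $\OO$. So $\pi$ contracts $s_0$ to a point, necessarily to $x$, and it contracts no other curve of $\tB_\gamma$. For the type $[1^2,2]$ we get $\pi^{-1}(x)=s_0$. For the type $[2^2]$, the quadric threefold $\pi^{-1}(x)$ is another component of $\tF_\gamma$.

The section $\Sigma_\gamma$ is disjoint from $s_0$, so $\xi$ restricts to $\mathcal N$ on it. It is also the section of the $\PP^1$-bundle $\pi^{-1}(\Sigma_\gamma)$ cut out by $\tB$. By \eqref{classes}, its normal bundle there is $\mathcal N^{-2}\otimes\mathcal N=\mathcal N^{-1}$. Since $H^1(\mathcal N)=0$, we conclude that $\pi^{-1}(\Sigma_\gamma)\cong\PP(\OO\oplus\mathcal N)$. This gives (ii) and (iii).

\subsection{}
The points $x$ for the type $[1^2,2]$ are dense in $\Gamma$. By semicontinuity, every fiber of $\tB\to B$ over $\Gamma$ has positive dimension. Hence
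\begin{equation}\label{contained}
\pi^{-1}(\Gamma\cap\Sigma^0)\subset\tB.
\end{equation}
If $\gamma$ is of type $[1,3]$, then $B_\gamma\cap\Sigma\subset\Gamma\cap\Sigma^0$, so $\tF_\gamma=\tB_\gamma$. The restriction of $U$ to $\mathfrak S_3$ is the standard representation, and $\mathcal P_3^{\mathfrak S_2}=\OO_S^{[3]}$. So \eqref{factor} identifies $\mathcal E$ with $\OO_S^{[3]}/\OO$. This gives (iv).

\subsection{}
Let $\gamma=4p$. Then $B_\gamma\cap\Sigma\subset\Gamma$, so by \eqref{contained}
\[
\tF_\gamma=\tB_\gamma\cup\pi^{-1}(B_\gamma\cap\Sigma^1).
\]
These are two distinct irreducible fourfolds. It remains to see that $\Hilb_{4p}$ is not normal.

Fix local coordinates $x,y$ at $p$, with maximal ideal $\mathfrak m$. A curvilinear $T$ determines a linear form $\ell\in I_T+\mathfrak m^2$ up to a scalar, and $\ell^2\in I_T+\mathfrak m^4=I_T$. The closure of the graph of $T\mapsto[\ell]$ in $\Hilb_{4p}\times\PP^1$ is proper and birational over $\Hilb_{4p}$. The condition $\ell^2\in I_T$ holds on all of it. Its fiber over the ideal $(x^2,y^2)$ is therefore contained in $\{[x],[y]\}$, and by symmetry it consists of both points. So this fiber is disconnected, and $\Hilb_{4p}$ is not normal. This completes the proof of Theorem \ref{fibers}.

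\section{Calculation of the fibers for arbitrary $c_2$}

In this section $n\geqslant3$ is arbitrary, and we prove Theorem \ref{alln}.

\subsection{}
The variety $B_\gamma$ is the image of the semistable part of a product of punctual Quot schemes, so it is irreducible \cite{EL,Ba}. By \S\ref{cyclic}, the pairs $(T,f)$ with $T\in\Hilb_\gamma$ and $f$ an embedding are stable. They form a dense open subset of that product. Two of them give the same sheaf exactly if they lie in the same $PGL(V)$-orbit.

Choose a function near the $p_i$ that has distinct values and non-zero differentials at these points. It maps a general $T\in\Hilb_\gamma$ isomorphically onto a fixed subscheme $T_0\subset\mathbb A^1$. Fix a subscheme $T_1\subset T_0$ of length three. Every embedding $T_0\to\PP^1$ has a unique translate under $PGL(V)$ that restricts to the inclusion on $T_1$. The maps $T_0\to\mathbb A^1$ with this restriction form an affine space of dimension $n-3$. Hence $B_\gamma$ is birational to $\Hilb_\gamma\times\PP^{n-3}$.

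\medskip
We turn to the complement of $B_\gamma$. Consider an extension \eqref{ext} with $\gamma(Z)+\gamma(W)=\gamma$ and $|W|<n/2$. Let $e\in\Ext^1(I_W,I_Z)$ be its class, and let $\bar e$ be the image of $e$ in
\[
\Ext^1(I_W,\OO_S)=H^1(I_W)^*=\bigl(H^0(\OO_W)/\CC\cdot1\bigr)^*.
\]
We regard $\bar e$ as a linear form on $H^0(\OO_W)$. Let $J=\Hom(\OO_Z,\OO_W)\subset H^0(\OO_W)$ be the annihilator of $I_Z$.

\begin{lemma}\label{extlemma}
\begin{enumerate}[\rm(i)]
\item $E^{**}\not\cong\OO_S^{\oplus2}$ if and only if $\bar e\neq0$. In this case $E$ is stable, and it determines $Z$, $W$ and the line $\CC e$.
\item As $e$ varies, $\bar e$ runs through all the linear forms that vanish on $\CC\cdot1+J$.
\item The sheaves $\mathcal Ext^1(E,\OO_S)$ and $E^{**}/E$ have the same length at $p_i$. This length is at most $m_i$, with equality if and only if $\bar e$ vanishes on $\OO_{W,p_i}$.
\end{enumerate}
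\end{lemma}

\begin{proof}
(i) The inclusion $I_Z\to\OO_S$ extends to $E$ exactly if $\bar e=0$. So $\bar e\neq0$ if and only if $\dim\Hom(E,\OO_S)=1$, and the first assertion follows from \S\ref{duality}. Every saturated rank one subsheaf of slope zero is the kernel of a map to $\OO_S$. If $\bar e\neq0$, then $I_Z$ is the only such subsheaf, and $E$ is stable because $|Z|>n/2$.

(ii) The map $e\mapsto\bar e$ is Serre dual to $H^1(I_W)\to\Ext^1(I_Z,I_W)$. The kernel of the latter is the image of $\Ext^1(\OO_Z,I_W)$. This group equals $J$, since $\Ext^k(\OO_Z,\OO_S)=0$ for $k=0,1$.

(iii) Dualizing \eqref{ext} gives an exact sequence
\[
\OO_S\overset{\bar e}{\lto}\omega_W\lto\mathcal Ext^1(E,\OO_S)\lto\omega_Z\lto0,
\]
where $H^0(\omega_W)=H^0(\OO_W)^*$. Moreover $\mathcal Ext^1(E,\OO_S)\cong\mathcal Ext^2(E^{**}/E,\OO_S)$.
\end{proof}

A strictly polystable sheaf is of the form $I_Z\oplus I_W$ and lies in $B_\gamma$. So $F_\gamma\setminus B_\gamma$ consists of stable sheaves, and it is the disjoint union of the sets $C_\beta$ with $|\beta|<n/2$.

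\begin{lemma}\label{strata}
Let $|\beta|<n/2$. The set $C_\beta$ is non-empty if and only if $|\beta|\geqslant d(\beta)+2$. It is then irreducible of dimension $2n-3-s-d(\beta)$, and its closure is birational to $\Hilb_{\gamma-\beta}\times\Hilb_\beta\times\PP^{n-3}$.
\end{lemma}

\begin{proof}
Let $(Z,W)\in\Hilb_{\gamma-\beta}\times\Hilb_\beta$. The part of $J$ at $p_i$ is zero if $b_i=0$ or $b_i=m_i$. Otherwise it contains the socle of $\OO_{W,p_i}$. For a general pair, $W$ is curvilinear and $Z\cap W$ is reduced, so this part is exactly the one dimensional socle. Hence $\dim J\geqslant d(\beta)$, with equality for a general pair.

If $J$ is a proper ideal, then $\CC\cdot1+J$ has codimension $|\beta|-\dim J-1$. If not, then $W\subset Z$ and $\bar e=0$ for all $e$. The first assertion now follows from Lemma \ref{extlemma}.

Consider the open set of pairs with $W\not\subset Z$. There $\Ext^2(I_W,I_Z)=\Hom(I_Z,I_W)^*=0$. Also $\Hom(I_W,I_Z)=0$, because $|Z|>|W|$. As $\chi(I_W,I_Z)=2-n$, the spaces $\Ext^1(I_W,I_Z)$ form a vector bundle of rank $n-2$. The bundle of lines in it carries a universal extension. By Lemma \ref{extlemma} (i), the open subset where $\bar e\neq0$ maps bijectively onto $C_\beta$. Finally, $\Hilb_{\gamma-\beta}\times\Hilb_\beta$ is irreducible of dimension $n-s-d(\beta)$.
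\end{proof}

\subsection{}
By comparing dimensions, we see that $B_\gamma$ is a component of $F_\gamma$. It remains to decide which non-empty $C_\beta$ lie in the closure of another one.

\begin{claim}
If $b_i=1<m_i$ for some $i$, then $C_\beta\subset\overline C_{\beta-p_i}$.
\end{claim}

\begin{proof}
Let $E\in C_\beta$. We have $\OO_{W,p_i}\subset J$, so $E^{**}/E$ has length $m_i$ at $p_i$ by Lemma \ref{extlemma}. Let $E'$ be the sheaf that agrees with $E^{**}$ near $p_i$ and with $E$ elsewhere. The map $E\to\OO_S$ extends to $E'$. It presents $E'$ as an extension of $I_{W'}$ by $I_{Z'}$, where $Z'$ and $W'$ agree with $Z$ and $W$ away from $p_i$. Since $c_2(E')=n-m_i$, neither $Z'$ nor $W'$ contains $p_i$.

The subsheaves $E_1\subset E'$ whose quotient has length $m_i$ and is supported at $p_i$ form an irreducible family \cite{EL,Ba}. This family contains $E$, and all its members have the double dual $E^{**}$. It is an open condition that $E_1\to\OO_S$ be surjective at $p_i$. The condition is non-empty: locally $E'\to\OO_S$ is the second projection of $\OO_S\oplus\OO_S$, and we can take $E_1=I\oplus\OO_S$. So a general $E_1$ lies in $C_{\beta-p_i}$.
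\end{proof}

\begin{claim}
If $\beta$ is admissible, then $\overline C_\beta$ is a component of $F_\gamma$.
\end{claim}

\begin{proof}
Otherwise $C_\beta\subset\overline C_{\beta'}$ for some $\beta'=\sum b_i'p_i\neq\beta$. The two sets $C_\beta$ and $C_{\beta'}$ are disjoint and constructible, so $\dim C_{\beta'}>\dim C_\beta$. That is, $d(\beta')<d(\beta)$.

Let $E\in C_\beta$ be general. As $E$ is stable, it is the special fiber of a family $\mathcal F$ over a smooth curve whose other fibers lie in $C_{\beta'}$. We have $h^2=1$ on this curve. After shrinking the curve, \eqref{ev} gives a map $\mathcal F\to\OO$ that is non-zero on every fiber. Its cokernel is finite over the curve and supported over the $p_i$, and its fibers are the sheaves $\OO_W$. By semicontinuity, $b_i'\leqslant b_i$ for all $i$. Together with $d(\beta')<d(\beta)$, this gives an index $i$ with
\[
0=b_i'<b_i<m_i.
\]
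Since $\beta$ is admissible, $b_i\geqslant2$.

The family $\mathcal F$ has a locally free resolution of length one, so $\mathcal Ext^1(\mathcal F,\OO)$ commutes with restriction to fibers. On the general fiber, it has length $m_i$ at $p_i$ by Lemma \ref{extlemma} (iii). By semicontinuity the same holds for $E$. So $\bar e$ vanishes on $\OO_{W,p_i}$.

Now $E$ is general. Hence $\dim J=d(\beta)$, and $\bar e$ is a general linear form vanishing on $\CC\cdot1+J$. We conclude that $\OO_{W,p_i}\subset\CC\cdot1+J$. The image of $\OO_{W,p_i}$ in the algebra $H^0(\OO_W)/J$ is therefore an ideal of dimension $b_i-1\geqslant1$ that consists of scalars. This is impossible, because the algebra has dimension $|\beta|-d(\beta)\geqslant2$.
\end{proof}

\subsection{}
The two claims and Lemma \ref{strata} prove (i) and (ii) of Theorem \ref{alln}. For (iii) we list admissible cycles.

If $n\leqslant4$, there are none. If $n=5$ or $6$, an admissible cycle has $|\beta|=2$ and $d(\beta)=0$. So it consists of two simple points of $\gamma$ or of one double point of $\gamma$. The types that contain neither are the five in the statement, and all components have the same dimension.

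Let $n\geqslant7$. If some $m_i\geqslant3$, then $3p_i$ is admissible. Otherwise $\gamma$ has a double point or two simple points, and these give an admissible cycle. For $\gamma=np$, the components $B_\gamma$ and $\overline C_{3p}$ have dimensions $2n-4$ and $2n-5$. This completes the proof of Theorem \ref{alln}.

\section{Deformation of the contraction}

We deduce Theorem \ref{deform} from Theorem \ref{main} (iii). We need the following facts.

\begin{enumerate}[(a)]
\item We have $H^2(\tM,\mathbb Z)\cong\mathbb U^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus A_2(-1)$, where $\mathbb U$ is the hyperbolic plane. Moreover $\int\alpha^{10}=945\,q(\alpha)^5$ and $q(\tB)=-2$ \cite{R}. Every orientation preserving isometry is a monodromy operator \cite{On}.

\item For the $K3^{[4]}$ type, the lattice is $\mathbb U^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus\langle-6\rangle$ and $\int\alpha^8=105\,q(\alpha)^4$. Again every orientation preserving isometry is a monodromy operator (\cite{Ma}, \S9).

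\item Two irreducible symplectic manifolds related by a parallel transport operator that is a Hodge isometry are bimeromorphic. They are isomorphic if the operator sends a K\"ahler class to a K\"ahler class (\cite{Ma}, Theorem 1.3).

\item Let $N\to N'$ be a resolution of a symplectic variety by an irreducible symplectic manifold. Bakker and Lehn prove the following (\cite{BL}, Theorems 1.1--1.3).
\begin{enumerate}[(d1)]
\item The small deformations of $N$ in which the contracted curve classes remain Hodge correspond to the locally trivial deformations of $N'$.
\item Let $N_1\to N_1'$ be a second such resolution. If a bimeromorphic map $N\dashrightarrow N_1$ identifies $H^2(N',\CC)$ with $H^2(N_1',\CC)$, then $N'$ and $N_1'$ are locally trivial deformations of each other.
\item If $b_2(N')>4$, the period map is surjective on each component of the marked moduli space of locally trivial deformations of $N'$.
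\end{enumerate}

\item On a manifold of OG10 type, the hyperplanes orthogonal to the wall divisors form a locally finite arrangement in the positive cone. Every integral $(1,1)$-class of square $-2$ is a wall divisor. Each chamber is carried to the K\"ahler cone of a birational model by a Hodge isometry (\cite{Ma}, \S5, and \cite{MO}).
\end{enumerate}

\subsection{}
We prove (i). The lattice in (a) has discriminant $3$, so a vector of square $-2$ has divisibility one. By Eichler's criterion and (a), there is a parallel transport operator $\eta:H^2(N,\mathbb Z)\to H^2(\tM,\mathbb Z)$ with $\eta(\kappa)=\tB$. Note that $\psi^*H^2(M',\CC)=\tB^\perp$.

We show that $N'$ is a locally trivial deformation of $M'$. By (d1), we may replace $N\to N'$ by a very general deformation in which $\kappa$ remains Hodge. Then $\Pic(N)=\mathbb Z\kappa$. By (d3), there is a locally trivial deformation $N_1'$ of $M'$ with period $\eta(H^{2,0}(N))$. Blowing up the singular loci along this deformation gives a deformation $N_1$ of $\tM$, with the same period. By (c), $N$ and $N_1$ are bimeromorphic. A bimeromorphic map preserves the orthogonal complements of the Picard groups, and these are $H^2(N',\CC)$ and $H^2(N_1',\CC)$. So (d2) applies.

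Return to the original contraction $g$. By what we have shown, $N'$ has transversal $A_1$ singularities along a smooth projective deformation $Y$ of $S^{[4]}$. The only crepant resolution of such a variety is the blow-up of $Y$. Its exceptional divisor $\Theta$ is a smooth conic bundle over $Y$. This proves (i), and it shows that $\Theta$ has class $\pm\kappa$.

\begin{claim}
Restriction to $\Theta$ induces a Hodge isometry $\kappa^\perp\cong H^2(Y,\mathbb Z)$.
\end{claim}

\begin{proof}
A class $\alpha\in\kappa^\perp$ has degree zero on the fibers of $\Theta\to Y$. So $\alpha|_\Theta$ is the pull-back of a unique $\bar\alpha\in H^2(Y,\mathbb Z)$. Polarizing the formula in (a), we find $\int_N\Theta^2\alpha^8=-210\,q(\alpha)^4$. Since $\Theta$ has degree $-2$ on the fibers, (b) gives
\[
\int_N\Theta^2\alpha^8=-2\int_Y\bar\alpha^8=-210\,q(\bar\alpha)^4.
\]
An ample class of $N'$ shows that $q(\alpha)$ and $q(\bar\alpha)$ have the same sign, so they are equal. Both lattices have rank $23$ and discriminant $6$, so the map is bijective.
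\end{proof}

\subsection{}
We prove (ii). Let $Y_0$ be a projective manifold of $K3^{[4]}$ type. The lattice in (b) is the orthogonal complement of a root of $A_2(-1)$ in the lattice in (a). By surjectivity of the period map, there is a manifold $N$ of OG10 type with an integral $(1,1)$-class $\kappa$ of square $-2$ and a Hodge isometry $H^2(Y_0,\mathbb Z)\cong\kappa^\perp$. The manifold $N$ is projective, since it has an integral $(1,1)$-class of positive square. After changing the sign of the isometry, we may assume that it respects the positive cones.

A wall divisor that is not proportional to $\kappa$ has a non-zero projection to the N\'eron--Severi space of $Y_0$. So we can choose an ample class $h$ on $Y_0$ that lies on no wall other than $\kappa^\perp$. By (e), after replacing $N$ by a birational model and transporting $\kappa$ and $h$, we may assume that $h-\varepsilon\kappa$ is ample for small rational $\varepsilon>0$. Then $h$ is big and nef, and it lies in the interior of the facet $\kappa^\perp$ of the nef cone. It therefore defines a contraction $g:N\to N'$ as in (i).

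Let $Y\subset N'$ be the singular locus. By the claim, we get a Hodge isometry $H^2(Y_0,\mathbb Z)\to H^2(Y,\mathbb Z)$. It sends $h$ to an ample class, because $h$ comes from an ample class of $N'$. In particular it preserves the orientation, so it is a parallel transport operator by (b). By (c), $Y\cong Y_0$. This completes the proof of Theorem \ref{deform}.

\end{document}
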